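# Absence of a Mott glass for lattice bosons in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Bose-Hubbard model with random site potentials has no Mott-glass phase, for any repulsion, disorder strength and dimension. Simulations in two dimensions at unit filling gave a compressibility $\kappa\sim\exp(-b/T^\alpha)+c$ and could not decide whether $c$ vanishes. We show that every insulator outside the Mott lobes and their boundary has $\kappa$ bounded below as $T\to0$, so that $c>0$. Even without assuming an insulator, the compressibility averaged over a thermal window of chemical potentials cannot vanish there faster than a fixed power of $T$. This second bound includes the critical points. Neither proof treats rare regions as independent.

---

Repulsive bosons on a clean lattice form either a superfluid or a gapped Mott insulator. A random potential adds a gapless insulating glass [1,2]. Such a glass is called a Bose glass (BG) if it is compressible and a Mott glass (MG) if it is not. The MG was proposed for particles with interactions beyond a single site [3], and it is found in boson models with particle-hole symmetry [4].

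For the Bose-Hubbard model (BHM) with random potentials, rare-region arguments predict a BG [2,5,6]. Wang, Guo and Sandvik [7] questioned this. Their quantum Monte Carlo data at filling $\rho=1$ in two dimensions follow

$$\kappa\sim\exp(-b/T^\alpha)+c,\qquad \alpha<1, \tag{1}$$

with $c=0$ within errors. They concluded that the state is either an MG or a BG with undetectably small compressibility. A later replica renormalization-group study supported an MG at the tips of the Mott lobes [8]. For one-dimensional fermions, an instanton analysis argued against an MG [9].

Here we decide between the two possibilities by a proof that needs no small parameter. With the hopping as the unit of energy, the Hamiltonian is

$$H=-\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)+\frac U2\sum_x n_x(n_x-1)+\sum_x(\epsilon_x-\mu)n_x . \tag{2}$$

The sites form a $d$-dimensional torus of side $L$, and $U>0$. The $\epsilon_x$ are independent and uniform in $[-\Lambda,\Lambda]$, and a bar denotes their average. The results also hold with the cut-off $n_x\le2$ used for the main data of Ref. [7].

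Let $N=\sum_xn_x$ and $\beta=1/T$. We study

$$\rho_L=L^{-d}\,\overline{\langle N\rangle},\qquad \kappa_L=\partial_\mu\rho_L=\beta L^{-d}\,\overline{\operatorname{Var}N},$$

and the time-ordered Green function $G(x,\tau;y,\tau')=\langle\mathcal T\,b_x(\tau)b_y^\dagger(\tau')\rangle$. The infinite-volume density is $\rho=-\partial_\mu f_\Lambda$, where $f_\Lambda$ is the free energy per site and the derivative is taken from the right.

The *Mott region* is the set of $(\Lambda,\mu)$ for which $\rho$ at $T=0$ is constant on an interval around $\mu$. We call the ground state at $\mu$ *insulating* if, on arbitrarily large tori,

$$\overline{G(x,\tau;0,0)}\le C|x|^{-p_0}\quad\text{for all }x\ne0\text{ and all }\tau . \tag{3}$$

Here $C$ is independent of $L$, and $p_0$ is a large exponent depending only on $d$. The exponential decay expected of either glass is more than enough.

The standard argument shows where the difficulty lies. When $2\Lambda$ exceeds the clean Mott gap $\Delta_M$, rare lakes of nearly uniform potential close the gap. Pollet *et al.* [6] state the resulting compressibility as a theorem, and extend it to the superfluid boundary. To pass from gaplessness to $\kappa>0$, however, they add the contributions of the lakes as if these were isolated. A lake that gains a particle might instead draw it from its surroundings, leaving $N$ unchanged. The isolation of the lakes is the step disputed in Ref. [7], and we know of no earlier proof that controls their coupling at general $U$.

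**Theorem 1.** *Suppose the ground state at $\mu$ is insulating. Then $\kappa=\lim_L\kappa_L=\partial_\mu\rho$ exists at all $(T,\mu')$ near $(0,\mu)$ with $T>0$, and one of the following holds.*

*(a) There is $\kappa_*>0$ such that $\kappa(T,\mu')\ge\kappa_*$ at all such points sufficiently near $(0,\mu)$.*

*(b) For every $0\le\Lambda'<\Lambda$, the ground-state density at disorder $\Lambda'$ equals $\rho(0,\mu)$ throughout $|\mu'-\mu|<\Lambda-\Lambda'$.*

Case (b) puts $(\Lambda,\mu)$ in the closure of the Mott region. Every other insulator is therefore a BG, wherever the Mott boundary lies. By integration, the bound in (a) also holds for the slope of the density at $T=0$.

At unit filling, (b) with $\Lambda'=0$ requires $2\Lambda\le\Delta_M$. In case (a), the chemical potential that keeps $\rho=1$ tends to $\mu$ as $T\to0$. Hence **$c>0$ in Eq. (1) for every insulator with $\rho=1$ and $2\Lambda>\Delta_M$.** The glass states of Ref. [7] have $U=22$, $2\Lambda=12$ and $14$, and $\Delta_M\approx8.5$.

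The second result removes the assumption of an insulator.

**Theorem 2.** *There are an exponent $a=a(d)>1$ and a temperature $T_0>0$ with the following property. The ground state at $\mu$ is insulating if, at a single temperature $0<T\le T_0$, either*

*(i) $\rho(T,\mu+T)-\rho(T,\mu-T)\le T^a$, or*

*(ii) $\kappa_L(T,\mu)\le T^a$ on one torus with $3\beta^5\le L\le\beta^6$.*

**Corollary.** *At every point $(\Lambda,\mu)$ outside the closure of the Mott region, and for all sufficiently small $T$,*

$$\frac{\rho(T,\mu+T)-\rho(T,\mu-T)}{2T}\ \ge\ \tfrac12\,T^{a-1}. \tag{4}$$

Indeed, if the ground state is not insulating, then (i) fails at every $T\le T_0$. If it is insulating, Theorem 1(a) gives a stronger bound. A stretched exponential at fixed $\mu$ thus cannot continue to $T=0$. Once the compressibility has fallen far enough, it certifies an insulator, and it must then stay above a positive constant in the limit.

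The proofs use a loop representation of two copies of the BHM. It yields an inequality of Simon-Lieb type [10], which limits how strongly a region responds to distant changes. It also shows that small fluctuations of $N$ force a Gibbs state to be nearly pure. In an insulator, a change of $N$ then rearranges only a bounded total amount of density. Consequently, if $\kappa$ vanished, $N$ would be insensitive to the potentials in any fixed block. The charge of a large block would have to be screened by a layer at its surface, and this is possible only in case (b).

The theorems do not exclude a very small $c$, so they agree with the fits of Ref. [7] over the simulated temperatures. That those particular points are insulating, and the value of $\Delta_M$, are numerical inputs from that work. The exponent $a$ is large and has not been optimized. At the superfluid transition we obtain only Eq. (4), at fixed $\mu$, which does not determine the dynamic exponent $z$.

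## Supplementary Material

We first collect bounds valid at all couplings and construct the loop representation. We then derive a finite-size criterion for the insulator and prove the two theorems. The last section treats the occupation cut-off.

Throughout, $T\le1$ and $\mu$ lies in a fixed bounded interval. Positive constants $C$ and $c_1$ depend on this interval and on $d,U,\Lambda$. The letter $k$ denotes an exponent depending only on $d$. All three may change from line to line. Distances are in the maximum norm.

### A. Bounds on densities and gaps

Consider Eq. (2) on a subgraph of the torus with $V$ sites and free energy $F$. We sometimes add a field term $-\sum_x(h_xb_x^\dagger+h_x^*b_x)$ with $|h_x|\le1$. It is absent unless mentioned. For $h\ge0$ put

$$m_x=\langle b_x\rangle\ge0,\qquad g(x,y)=\int_0^\beta G(x,\tau;y,0)\,d\tau .$$

At $T=0$ the integral is over the real line. The matrix $g$ is symmetric and positive semidefinite, with nonnegative entries.

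*Densities.* Jensen's inequality in the spectral representation gives

$$\beta\langle b_x^\dagger[H,b_x]\rangle\ge\langle n_x\rangle\ln\frac{\langle n_x\rangle}{\langle n_x\rangle+1}\ge-1 .$$

Evaluating the commutator, we get $U\langle n_x(n_x-1)\rangle\le C(1+\max_y\langle n_y\rangle)$. At the maximizing site this bounds $\langle n_x\rangle$. The Cauchy-Schwarz inequality and convexity of $G(x,\tau;x,0)$ in $\tau$ then give

$$\langle n_x\rangle\le C,\qquad 0\le G\le C. \tag{S1}$$

By the variational principle, cutting a bond changes $F$ by at most $C$. Thus $f_\Lambda$ exists and is independent of boundary conditions. It is concave in $\mu$ and continuous in $\Lambda$.

We also have $H\ge UN^2/4V-CV$ and $Z=\operatorname{Tr}e^{-\beta H}\ge1$. The $N$-particle sector has dimension at most $2^{N+V}$. Hence

$$\operatorname{Tr}(1+N)e^{-H}\le e^{CV},\qquad\langle N^3\rangle\le CV^3,$$

and states of energy at most $1$ have $N\le CV$.

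*Gaps.* On a cube or torus, each sector has a unique ground state, by the Perron-Frobenius theorem. Let $E_N$ be its energy, including $-\mu N$. Let $\Delta$ be the difference between the two smallest $E_N$. Then

$$\mathbb P(\Delta\le\lambda)\le CV^3\lambda . \tag{S2}$$

This is a Wegner estimate [11]. For $\lambda\le1$ only $CV^2$ pairs $N\ne N'$ matter. A common shift of all $\epsilon_x$ changes $E_N-E_{N'}$ at rate at least one. The set $|E_N-E_{N'}|\le\lambda$ therefore meets each line in that direction in a parameter interval of length at most $2\lambda$. These lines enter $[-\Lambda,\Lambda]^V$ through $V$ faces, so the set has probability at most $V\lambda/\Lambda$.

Suppose the ground-state particle numbers at $\mu\pm\delta$ differ by $J\ge1$. One of them differs from the number at $\mu$, and comparing those two sectors gives

$$\Delta(\mu)\le J\delta . \tag{S3}$$

By (S2), the event $J\ge1$ has probability at most $CV^4\delta$.

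Next let $W=\max_{x,y}g(x,y)$ and $\tau_*=\min(\tau,\beta-\tau)$. Each term in the spectral sum for $G(x,\tau;x,0)$ involves two different sectors. For $\tau_*\ge1$ the sum is therefore at most $e^{CV-(\tau_*-1)\Delta}$. With (S1) and (S2), uniformly in $T$,

$$W\le C(1+V/\Delta),\qquad \overline{W^{1/2}}\le CV^2 . \tag{S4}$$

At any given $\mu$ the ground state is almost surely unique. Finite-system quantities then converge as $(T,\mu')\to(0,\mu)$, and the field-free inequalities below pass to $T=0$. At $T=0$ we also have $G\le Ce^{-\Delta|\tau|}$.

### B. Loops of two replicas

The construction adapts the random loops of quantum spin systems [12] and path switching for dimers [13]. Simon-Lieb inequalities for dimers and the spin-1/2 XY model were recently proved in Ref. [14]. We need a version for soft-core bosons in a field.

Take a red system $H$ and a blue system $H'$ on the same sites, with the same potentials and with fields $h,h'\ge0$. Primes refer to the blue system. With $\nu_x=n_x+n_x'$,

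$$H+H'=\sum_x\Big[\frac U2\nu_x(\nu_x-1)+(\epsilon_x-\mu)\nu_x\Big]-\mathcal K .$$

Here $\mathcal K$ consists of $U\sum_x(b_xb_x')^\dagger(b_xb_x')$ and the hopping and field terms, all with nonnegative coefficients.

Expand $e^{-\beta(H+H')}$ in $\mathcal K$, and write the trace as a sum over labelled particles and their permutations. All terms are nonnegative, so the expansion follows by monotone convergence from a cut-off on $N+N'$. Each term is a diagram of colored strands on the time circle:

- A hopping term makes a strand jump.
- A creation operator, external or from a field, begins a strand. An annihilation operator ends one.
- A $U$ vertex ends two strands of opposite colors and begins two of opposite colors.

The diagonal part of $H+H'$ does not see the colors. The weight is therefore a factor fixed by the uncolored diagram, times the hopping and field amplitudes of the colors used.

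At each $U$ vertex, join the two ending strands to each other, and likewise the two beginning strands. This produces loops and open paths, along which the color changes exactly where the direction of time reverses. Exchanging the colors along one loop or path gives another allowed diagram.

**Lemma 1.** *Let the hoppings of $H$ and $H'$ agree, except possibly on the bonds joining a set $A$ to its complement, where they are $t_{uv},t'_{uv}\in\{0,1\}$. Let $X,Y$ be space-time points at sites $x\in A$ and $y$, and write $u_\tau=(u,\tau)$. Then*

$$\begin{aligned}G(X,Y)\le{}&\mathbb 1_{y\in A}\,G'(X,Y)\\&+\int_0^\beta\! d\tau\!\sum_{u\in A,\,v\notin A}\!\big[t_{uv}G'(X,u_\tau)G(v_\tau,Y)+t'_{uv}G'(X,v_\tau)G(u_\tau,Y)\big]\\&+\int_0^\beta\! d\tau\sum_{z\in A}\big[h_zG'(X,z_\tau)\,m_y+h'_z\,m'_x\,G(z_\tau,Y)\big].\end{aligned}\tag{S5}$$

*Proof.* In a diagram for $ZZ'G(X,Y)$, follow the path from $b(X)$. It runs backward in time on red strands and forward on blue ones. Stop when it first jumps out of $A$, or when it ends inside $A$.

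If it stops at a jump or at a field operator, factor out that amplitude and regard the operators there as external. Then exchange the colors on the part traversed. This part lies in $A$, so the remaining weight is unchanged. The five cases are:

| Path stops at | External operators after the exchange |
|---|---|
| $b^\dagger(Y)$ | $b'(X)\,b'^\dagger(Y)$ |
| red jump $b_u^\dagger b_v$ | $b'(X)\,b'^\dagger(u_\tau)\,b(v_\tau)\,b^\dagger(Y)$ |
| blue jump $b_v'^\dagger b_u'$ | $b'(X)\,b'^\dagger(v_\tau)\,b(u_\tau)\,b^\dagger(Y)$ |
| red field $b_z^\dagger$ | $b'(X)\,b'^\dagger(z_\tau)\,b^\dagger(Y)$ |
| blue field $b_z'$ | $b'(X)\,b(z_\tau)\,b^\dagger(Y)$ |

In each case the original diagram is recovered by retracing the path from $X$. Summing over all diagrams with the listed operators gives an upper bound. The sums factorize between the replicas into the five terms of (S5). ∎

**Lemma 2.** *Without fields, the Gibbs state $\Gamma$ satisfies*

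$$\operatorname{Tr}\Gamma^2\ge1-2\operatorname{Var}N. \tag{S6}$$

*Proof.* Take $H'=H$. The normalized weights form a probability measure $\mathsf P$, under which the two colorings of each loop are independent and equally likely. A loop with temporal winding number $w$ contributes $\pm w$ to $N-N'$. Thus $2\operatorname{Var}N=\mathsf E\sum_{\rm loops}w^2$.

Inserting the exchange of the replicas at time zero turns $Z^2$ into $\operatorname{Tr}e^{-2\beta H}$. The color must now also change at each crossing of time zero. A loop reverses direction an even number of times, so it has two colorings if $w$ is even and none otherwise. Hence

$$\operatorname{Tr}\Gamma^2=\mathsf P(\text{all }w\text{ even})\ge1-\mathsf E\sum w^2. \qquad ∎$$

Related bounds between entropy and number fluctuations are known for free fermions [15].

Let $S=S_r(x)$ be the cube of radius $r$ about $x$. A subscript $S$ refers to the isolated cube without fields. Define

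$$\varphi_r(x)=\sum_{|u-x|=r}g_S(x,u).$$

Apply Lemma 1 with $A=S$ to a larger system containing $S$, with the boundary bonds cut in the blue copy. Without fields, for $x'\in S$ and $y\notin S$,

$$g(x',y)\le\sum_{\langle uv\rangle}g_S(x',u)\,g(v,y), \tag{S7}$$

where the sum is over bonds with $u\in S$ and $v\notin S$.

Now let the red copy be cut and field-free, and let the blue copy be the full system with fields $h$. For $X$ at $x$ and $Y$ in $S$,

$$G_S(X,Y)\le G(X,Y)+\int d\tau\Big[\sum_{\langle uv\rangle}G(X,v_\tau)G_S(u_\tau,Y)+m_x\sum_{z\in S}h_zG_S(z_\tau,Y)\Big]. \tag{S8}$$

Without fields, take $Y\to X$ in both applications and use (S1). This gives the first of the bounds

$$|\langle n_x\rangle-\langle n_x\rangle_S|\le C\min(1,\varphi_r(x)),\qquad G(x,\tau;y,0)\le C\min(1,\varphi_r(x)). \tag{S9}$$

The second holds for $y\notin S$ and follows directly from the first application. The right-hand sides depend only on the potentials inside $S$.

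### C. Finite-size criterion for the insulator

We use the multiscale and fractional-moment methods of localization theory [16], which have also been applied to disordered quantum rotors [17]. Fix $s=1/40$.

**Lemma 3.** *There are $k_0=k_0(d)$ and $r_0$ such that the ground state at $\mu$ is insulating if and only if, at $(T,\mu)=(0,\mu)$,*

$$\overline{\varphi_r^{\,s}}<r^{-k_0}\quad\text{for some }r\ge r_0. \tag{S10}$$

*In that case there are $\gamma<1$ and a neighborhood $\mathcal U$ of $(0,\mu)$ in $T\ge0$ on which $\overline{\varphi_{4^jr}^{\,s}}\le\gamma^{(3/2)^j}$ for all $j\ge0$.*

*Proof.* Let $r\ge3$. Inside $S_{4r}(0)$, apply (S7) three times: to $S_r(0)$, then to $S_{2r+1}(0)$, then to $S_r(v)$ for the exit point $v$. This gives

$$\varphi_{4r}(0)\le Cr^{2d}\,W_{S_{4r}}W_{S_{2r+1}}\,\varphi_r(0)\sum_{|v|=2r+2}\varphi_r(v).$$

The cubes $S_r(0)$ and $S_r(v)$ are disjoint, so the two factors $\varphi_r$ are independent. Raise to the power $s$, and apply Hölder's inequality with exponents $20,20,10/9$. Use (S4) and

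$$\overline{\varphi^{10s/9}}\le\big(\overline{\varphi^{s}}\big)^{170/171}\big(\overline{\varphi^{1/2}}\big)^{1/171}.$$

The resulting power of $\overline{\varphi_r^{\,s}}$ is $34/19>3/2$. So, for a fixed $k_1=k_1(d)$ and at every $T$,

$$\overline{\varphi_{4r}^{\,s}}\le Cr^{k_1}\big(\overline{\varphi_r^{\,s}}\big)^{3/2}\qquad\text{whenever }\overline{\varphi_r^{\,s}}\le1 .$$

For a large constant $C_1$, the quantity $y_r=C_1r^{2k_1}\overline{\varphi_r^{\,s}}$ then obeys $y_{4r}\le y_r^{3/2}$ when $y_r\le1$. Take $k_0=2k_1+1$ and $r_0=\max(3,C_1)$, so that (S10) implies $y_r<1$.

By (S4) the variables $\varphi_r^s$ are uniformly integrable. Hence $y_r$ is continuous at $(0,\mu)$ and is at most some $\gamma<1$ on a neighborhood. Iteration proves the stated decay, and (S9) then gives Eq. (3).

Conversely, assume Eq. (3) and take $S=S_r(0)$. On the event $\Delta_S\ge\lambda$ we have $G_S\le Ce^{-\lambda|\tau|}$. For $|u|=r$ and $\lambda\le1$, Eq. (S8) therefore gives

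$$\overline{\mathbb 1_{\Delta_S\ge\lambda}\,G_S(0,\tau;u,0)}\le\min\big(Ce^{-\lambda|\tau|},\,Cr^{d-p_0}/\lambda\big).$$

Integrate the geometric mean of these two bounds over $\tau$. On the complementary event use the Cauchy-Schwarz inequality with (S2) and (S4). The result is

$$\overline{\varphi_r^{\,s}}\le C\big(r^{(3d-p_0)/2}\lambda^{-3/2}\big)^s+Cr^k\lambda^{1/2}.$$

Choose $\lambda$ to be a high inverse power of $r$, and then choose $p_0(d)$ large. This yields (S10) for large $r$. ∎

In an insulator, let $\eta_\ell(x)=\min(1,\varphi_{4^jr}(x))$, with $j$ the largest integer such that $4^jr\le\ell$. Put $\eta_\ell=1$ if $\ell<r$. For every $p$, uniformly on $\mathcal U$,

$$\overline{\eta_\ell}\le C_p(1+\ell)^{-p}. \tag{S11}$$

### D. Compressibility of the insulator

We now prove Theorem 1.

*Reduction to a small torus.* Compare two tori with the same cube, using (S9) and (S11). This gives $|\rho_L-\rho_{L'}|\le C_pL^{-p}$ on $\mathcal U$ for $L'\ge L$. Thus $\rho_L$ converges uniformly, and $\rho$ is continuous on $\mathcal U$.

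The bound on $\langle N^3\rangle$ gives $|\partial_\mu^2\rho_L|\le C\beta^2L^{2d}$. On a fixed interval, any smooth function obeys

$$\|\psi'\|_\infty\le C\|\psi\|_\infty+C(\|\psi\|_\infty\|\psi''\|_\infty)^{1/2}.$$

Apply this to $\rho_L-\rho_{L'}$ with $L\le L'\le2L$, and sum over doublings of $L$. We find that $\kappa_L$ converges to $\kappa=\partial_\mu\rho$, with

$$|\kappa-\kappa_L|\le C_p\,\beta L^{-p}\quad\text{for every }p. \tag{S12}$$

Suppose (a) fails. Then $\kappa(T,\mu')\to0$ along a sequence $(T,\mu')\to(0,\mu)$. We work along this sequence with $L=\lfloor\beta^{1/(10d)}\rfloor$. By (S12), also $\kappa_L(T,\mu')\to0$.

*Counting changes of the particle number.* Fix a block $B=S_R(0)$ with $R\ge1$, and fix $K\ge1$. Put $\delta=T/K$ and $\mu_\pm=\mu'\pm\delta$. For the ground states of the torus at $\mu_\pm$, define

$$q_y=\langle n_y\rangle_+-\langle n_y\rangle_-,\qquad J=\sum_yq_y .$$

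The number $J$ is a nonnegative integer. If $J=0$, the two states coincide and $q=0$.

If $1\le J\le K$, then $\Delta(\mu')\le T$ by (S3). The Gibbs state at $(T,\mu')$ then has $\operatorname{Tr}\Gamma^2\le1/(1+e^{-1})$, and Lemma 2 gives $\operatorname{Var}N\ge1/8$. Therefore

$$\mathbb P(1\le J\le K)\le8TL^d\kappa_L . \tag{S13}$$

Give each site $y$ the variable $\eta_y=\eta_{\operatorname{dist}(y,B)/2}(y)$, evaluated at $T=0$. Its cube, if it has one, avoids $B$. Let $\mathcal G$ be the event that

- each of these cubes has the same ground state at $\mu_+$ and $\mu_-$, and
- $C\sum_y[\eta_y(\mu_+)+\eta_y(\mu_-)]\le K$, with $C$ large enough for both (S1) and (S9).

This event depends only on the potentials outside $B$. By (S3), (S11) and Markov's inequality,

$$\mathbb P(\mathcal G^c)\le C_B/K+CL^{5d}T=C_B/K+o(1),$$

where $C_B$ is independent of $K$.

On $\mathcal G$, Eq. (S9) gives $\sum_y|q_y|\le K$, whatever the potentials inside $B$. The same holds on the translated event $\mathcal G_z$ for the block $B+z$. Consequently

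$$\sum_z\mathbb 1_{\mathcal G_z}\sum_{y\in B+z}|q_y|\le|B|K\,\mathbb 1_{1\le J\le K}.$$

Averaging, and using translation invariance and (S13), we obtain

$$\overline{\mathbb 1_{\mathcal G}\sum_{y\in B}|q_y|}\le8|B|KT\kappa_L . \tag{S14}$$

Let $\mathcal N$ be the ground-state particle number at $\mu'$, and let $E(\mu)$ be the ground-state energy. Put

$$\mathcal N_\delta=\frac{E(\mu_-)-E(\mu_+)}{2\delta}.$$

This is a Lipschitz function of the potentials, with $\partial\mathcal N_\delta/\partial\epsilon_y=-q_y/2\delta$ almost everywhere. It equals $\mathcal N$ when $J=0$, which has probability $1-o(1)$.

Let a tilde denote the system in which the potentials in $B$ are independently redrawn. Replacing them one at a time and using (S14),

$$\overline{\mathbb 1_{\mathcal G}\,|\mathcal N_\delta-\tilde{\mathcal N}_\delta|}\le\frac{\Lambda}{\delta}\,\overline{\mathbb 1_{\mathcal G}\sum_{y\in B}|q_y|}\le8\Lambda|B|K^2\kappa_L .$$

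Since particle numbers are integers,

$$\mathbb P(\mathcal N\ne\tilde{\mathcal N})\le C_B/K+8\Lambda|B|K^2\kappa_L+o(1).$$

Take the limit along the sequence, and then let $K\to\infty$. For every fixed block,

$$\mathbb P(\mathcal N\ne\tilde{\mathcal N})\to0 . \tag{S15}$$

*Charge of a large block.* Choose $0<\Lambda'<\Lambda$ and $|\sigma|\le\Lambda-\Lambda'$. Condition the redrawn potentials to lie in $[\sigma-\Lambda',\sigma+\Lambda']$. This event has a fixed positive probability, so (S15) remains true.

By (S9), the two ground-state densities at a site $y\notin B$ differ by at most $2C\eta_y$. By (S11), $\sum_{y\notin B}\overline{\eta_y}\le C_\mu R^{d-1}$. When the total numbers agree, the numbers $N_B$ inside the block differ only by this outside contribution. Hence

$$\overline{\langle\tilde N_B\rangle}=|B|\,\rho(0,\mu)+O(R^{d-1})+o(1). \tag{S16}$$

Now lower the potentials in $B$ by $\theta$, where $|\theta|\le1$. By the variational principle, the ground-state energy changes by at most $-\theta\langle\tilde N_B\rangle$. Cutting the bonds around $B$ alters this change by $O(R^{d-1})$, and the energy of the exterior then cancels.

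Average and divide by $|B|$. Take the limit along the sequence, and then $R\to\infty$. At $T=0$ this gives

$$f_{\Lambda'}(\mu-\sigma+\theta)-f_{\Lambda'}(\mu-\sigma)\le-\theta\,\rho(0,\mu).$$

Using this in both directions between nearby points shows that $f_{\Lambda'}$ is linear, with slope $-\rho(0,\mu)$, within distance $\Lambda-\Lambda'$ of $\mu$. The case $\Lambda'=0$ follows by continuity. This is (b), and Theorem 1 is proved. ∎

### E. From a small compressibility to an insulator

We now prove Theorem 2. Throughout, $T$ is small, $r=\lceil\beta^5\rceil$, and $K=C_2\beta^2$ with $C_2$ a large constant.

*A bounded susceptibility gives decay.* Consider a torus of side at least $3\beta^5$ with fields $0\le h\le m$. Let $Q=S_{r+1}(x)$, $S=S_r(x)$ and $\xi=\sum_{z\in Q}m_z^2$. Suppose the restriction of $g$ to $Q$ has operator norm at most $2K$. We claim that

$$\varphi_r(x)\le\beta^k(1+W_S)\,(e^{-c_1\beta}+\xi). \tag{S17}$$

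This holds at temperature $T$. If $h=0$, it also holds at zero temperature, with $\beta$ merely a parameter and $\xi=0$.

To prove it, apply Lemma 1 with $H'=H$ and $A=S_j(x)$, for $0\le j\le r$. Put $\psi(y)=g(x,y)$, and let $\mathsf A_j$ be the adjacency matrix of the bonds leaving $A$. For $y\in Q\setminus A$,

$$\psi(y)\le(g\,\mathsf A_j\psi)(y)+C\beta^2|Q|\xi .$$

Let $\Sigma_j$ be the sum of $\psi(y)^2$ over $y\in Q$ with $|y-x|\ge j$. The matrix $\mathsf A_j$ has norm at most $2d$ and involves only the shells $j$ and $j+1$. With $D=32d^2K^2$ we get

$$\Sigma_{j+2}\le\Sigma_{j+1}\le D(\Sigma_j-\Sigma_{j+2})+\beta^k\xi^2 .$$

Since $\Sigma_0\le4K^2$, iteration gives

$$\Sigma_r\le4K^2(1+1/D)^{-\lfloor r/2\rfloor}+\beta^k\xi^2 .$$

As $r/D\ge c_1\beta$, we have $g(x,y)\le e^{-c_1\beta}+\beta^k\xi$ on the shells $r$ and $r+1$. Inserting this in the time integral of (S8) proves (S17).

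*A small field bounds the susceptibility.* Fix a realization on a large torus at $(T,\mu')$. Put $\delta=T/2$ and, in zero field,

$$\mathcal D=2F(\mu')-F(\mu'+\delta)-F(\mu'-\delta).$$

Minimize $F(h)+K\sum_x|h_x|^2$ over complex fields with $|h_x|\le1$. Positivity of the expansion gives $F(h)\ge F(|h|)$, so there is a minimizer with $h\ge0$. It is interior, because $m_x\le C<K$. The first- and second-order conditions for a minimum give

$$m=Kh,\qquad g-\beta\,mm^{\mathsf T}\le K\quad\text{as matrices}. \tag{S18}$$

The second follows by applying $\partial_\zeta\partial_{\zeta^*}$ along $h+\zeta\phi$, with $\phi$ real.

We next show that $m$ is small when $\mathcal D$ is. Evaluate the zero-field free-energy functional on the Gibbs state at field $h$. By minimality, its value is

$$F(h)+2h\cdot m\le F(0)+\|m\|^2/K .$$

Displace this state unitarily by $b_x\to b_x\pm um_x$, where $0<u\le1$. The entropy is unchanged. By (S1), the two energy changes sum to at most $C_3u^2\|m\|^2$, with a constant $C_3\ge1$. The two mean particle numbers differ by $4u\|m\|^2$.

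Using the displaced states as trial states at $\mu'\pm\delta$, we find

$$\mathcal D\ge(4u\delta-C_3u^2-2/K)\,\|m\|^2 .$$

Take $u=2\delta/C_3$ and $C_2\ge4C_3$. Then $\|m\|^2\le C\beta^2\mathcal D$.

Wherever $\beta\xi\le1$, Eq. (S18) supplies the hypothesis of (S17). Also $W_S\le C\beta$. Thus, after increasing $k$,

$$\min(1,\varphi_r(x))\le e^{-c_1\beta}+\beta^k\xi,$$

which is trivially true when $\beta\xi>1$ as well. Summing over $x$ and averaging gives

$$\overline{\min(1,\varphi_r)}\le e^{-c_1\beta}+\beta^k\,\overline{\mathcal D}/V. \tag{S19}$$

The auxiliary field no longer appears.

*A torus of polynomial size is gapped.* Assume (i). For $\mu'=\mu\pm T/2$, concavity of $f_\Lambda$ gives $\overline{\mathcal D}/V\le T^a$ on all large tori. The left side of (S19) is then at most $T^{a-k}$ at both chemical potentials.

Let $L=\lceil3\beta^5\rceil$. By (S9), $\rho_L$ agrees with the density of every larger torus to within $T^{a-k}$ at these two points. Using (i) again, on the torus of side $L$,

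$$\overline{\langle N\rangle_{\mu+T/2}-\langle N\rangle_{\mu-T/2}}\le T^{a-k}.$$

Let $N,N'$ be independent samples from the Gibbs distribution at $\mu$. Convexity of $\ln Z$ gives

$$1+\tfrac14\operatorname{Var}N\le\Big\langle\cosh\frac{N-N'}2\Big\rangle=\frac{Z(\mu+\frac T2)Z(\mu-\frac T2)}{Z(\mu)^2}\le\exp\frac{\langle N\rangle_{\mu+T/2}-\langle N\rangle_{\mu-T/2}}2 .$$

By Markov's inequality, $\operatorname{Var}N\le1/20$ at $\mu$, except with probability $T^{a-k}$. Under (ii), the same conclusion follows at once on the given torus.

When $\operatorname{Var}N\le1/20$, Lemma 2 shows that the ground state has Gibbs weight at least $9/10$. Hence $\Delta\ge T\ln9>T$.

*The ground state is insulating.* Pass to zero temperature on this torus. For real $\phi$ put $b_\phi=\sum_x\phi_xb_x$. If $\Delta>T$, the spectral representation and (S1) give

$$\sum_{x,y}\phi_xg(x,y)\phi_y\le\Delta^{-2}\big\langle[b_\phi,[H,b_\phi^\dagger]]\big\rangle\le C\beta^2\|\phi\|^2 .$$

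So (S17) applies with $h=0$, provided $C_2$ was chosen large enough. Use (S4), and the Cauchy-Schwarz inequality on the exceptional event. At zero temperature,

$$\overline{\varphi_r^{\,s}}\le\beta^k\big(e^{-c_1\beta}+T^{a/2}\big).$$

For $a$ large, depending only on $d$, and $T\le T_0$, this is less than $r^{-k_0}$, and $r\ge r_0$. Lemma 3 completes the proof of Theorem 2. ∎

### F. The model with restricted occupations

To treat the cut-off $n_x\le2$, add a repulsion $\lambda\sum_x\binom{n_x}3$ to both replicas. Since

$$\binom n3+\binom{n'}3=\binom{n+n'}3-\frac{n+n'-2}2\,nn',$$

the $U$ vertex only gains a nonnegative term that depends on the total occupation. The weights remain blind to color, and Lemmas 1 and 2 still hold. Letting $\lambda\to\infty$ gives both lemmas for the restricted model.

Equation (S1) and the double-commutator bound are now immediate, because all local operators are bounded. The displacement in Sec. E is replaced by the unitary

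$$\exp\Big[\pm u\sum_xm_x(b_x^\dagger-b_x)\Big].$$

The first derivative of $\langle N\rangle$ at $u=0$ is still $\pm2\|m\|^2$. The second derivatives of $\langle N\rangle$ and $\langle H\rangle$ are at most $C\|m\|^2$ in magnitude. All other steps are unchanged.
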